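\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator{\inv}{inv}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Ra}{\Rightarrow}

\title{Short proofs of two theorems on the inversion number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the two main results of Aubian, Havet, H\"orsch, Klingelhoefer, Nisse, Rambaud and Vermande on the inversion number. For every odd $k\ge3$, inverting the residue classes modulo $k$ in a long transitive tournament gives a counterexample to the dijoin conjecture. Its verification uses a single kind of directed triangle. The bound $\inv(n)\ge n-\sqrt{2n\log_2 n}$ for large $n$ follows directly from the fact that $k+1$ vectors in $\F^k$ are linearly dependent.
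\end{abstract}

\section{Introduction}

To \emph{invert} a set $X$ of vertices in an oriented graph $D$ is to reverse every arc with both ends in $X$. A family of sets is \emph{decycling} if inverting all of them makes $D$ acyclic. The \emph{inversion number} $\inv(D)$ is the least size of a decycling family, and $\inv(n)$ is its maximum over oriented graphs with $n$ vertices. The \emph{dijoin} $L\Ra R$ is the disjoint union of $L$ and $R$ together with all arcs from $L$ to $R$. Logarithms are to base $2$.

The paper of Aubian et al.~\cite{AHH} has two main results, and we prove both in full. (We do not treat its partial results on a splitting conjecture.) One disproves the conjecture of Bang-Jensen, da Silva and Havet~\cite{BSH} that $\inv(L\Ra R)=\inv(L)+\inv(R)$.

\begin{theorem}[\cite{AHH}]\label{A}
For every odd $k\ge3$ there is a tournament $T_k$ with $\inv(T_k)=k$ such that
$\inv(T_k\Ra R)\le k+\inv(R)-1$ for every oriented graph $R$ with $\inv(R)\ge1$.
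\end{theorem}

The other determines $\inv(n)$ asymptotically. The lower bound stated in~\cite{AHH} is $n-2\sqrt{n\log n}$. We prove the stronger form obtained independently by Alon, Powierski, Savery, Scott and Wilmer~\cite{APSSW}.

\begin{theorem}[\cite{APSSW,AHH}]\label{B}
We have $\inv(n)\ge n-\sqrt{2n\log n}$ for all sufficiently large $n$, and $\inv(n)\le n-\lceil\log(n+1)\rceil$ for all $n\ge1$.
\end{theorem}

\paragraph{Previous proofs.}
The proof of Theorem~\ref{A} in~\cite{AHH} is the only one I know. It builds a tournament from $k-1$ pairs of interleaved vertex classes and extracts two vectors from each pair. It derives four families of constraints and combines them into a matrix equation. Finally it shows that every solution is invertible, and modifies a solution into a singular one. A nine-vertex example for $k=3$ is given in~\cite{APSSW}, where its inversion number is checked by computer.

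Later papers characterise the tournaments with this property~\cite{BG,BJMO,WYL}, but rely on~\cite{APSSW,AHH} for their existence. In particular, no such tournament exists for even $k$~\cite{WYL}. Behague and Cromwell~\cite{BC} and Williams~\cite{W} recently found much larger failures of additivity. Their examples are large, jointly chosen pairs $L,R$, and do not give Theorem~\ref{A}.

The lower bound in Theorem~\ref{B} is deduced in~\cite{APSSW,AHH} from a tail bound for the rank of a random symmetric matrix. That bound is proved by following the nullity as rows and columns are revealed. One can instead count symmetric matrices by rank, as is done in~\cite{BC} using MacWilliams' exact formula; see also~\cite{Ai}.

\paragraph{What is new.}
\begin{itemize}
\item For Theorem~\ref{A} we use a different tournament, defined in one line. One directed triangle gives one relation, and this relation is already contradictory (Section~\ref{sec:A}).
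\item For the lower bound in Theorem~\ref{B}, the recursion~\eqref{rec} replaces both the nullity process and the enumeration by rank (Section~\ref{sec:B}). Estimates of this strength were known; the contribution is the shorter derivation. The upper bound already has a short proof in~\cite{AHH}, which we include for completeness.
\item Section~\ref{sec:small}, which is not needed for either theorem, shows that our $T_k$ can be taken to have $12k^2$ vertices. The tournament in the 2022 version of~\cite{AHH} has $2(k-1)(4^{k-1}+1)$ vertices.
\end{itemize}
No result from the cited papers is used in the proofs.

\paragraph{Notation.}
As usual, we record sets $X_1,\dots,X_\ell$ by giving each vertex $a$ the vector $x_a\in\F^\ell$ whose $i$th coordinate is $1$ exactly when $a\in X_i$. Inverting all the sets reverses an arc between $a$ and $b$ if and only if $x_a\cdot x_b=1$. Note that $x\cdot x$ is the parity of the \emph{weight} of $x$, its number of ones. A decycling family may always be padded with empty sets.

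\section{Proof of Theorem~\ref{A}}\label{sec:A}

We need the following variant of the classical Oddtown theorem.

\begin{lemma}\label{odd}
For $k\ge2$ there are no $x_1,\dots,x_k\in\F^{k-1}$ with $x_i\cdot x_j\ne x_i\cdot x_i$ for all $i\ne j$.
\end{lemma}

\begin{proof}
Suppose there are. For $i\neq j$ we have $x_i\cdot x_i=x_i\cdot x_j+1=x_j\cdot x_j$, so the vectors $x_i+x_k$ with $i<k$ have even weight. For $i,j<k$, the product $(x_i+x_k)\cdot x_j$ is $1$ exactly when $i=j$, so these $k-1$ vectors are independent. But vectors of even weight cannot span $\F^{k-1}$.
\end{proof}

Let $P(k,N)$ be the tournament on $\{1,\dots,kN\}$ in which, for $a<b$,
\[
b\to a\quad\text{if } a\equiv b \pmod k,\qquad\qquad a\to b\quad\text{otherwise.}
\]
Divide its vertices into $N$ \emph{blocks} of $k$ consecutive integers. For odd $k\ge3$ we take $T_k=P(k,\,k2^k+1)$.

\paragraph{Step 1: $\inv(T_k)=k$.}
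Inverting the $k$ residue classes makes $T_k$ transitive. Suppose that $k-1$ sets suffice, and let $x_a\in\F^{k-1}$ be the corresponding vectors. Say that two vertices have the same \emph{type} if they have the same residue and the same vector. There are at most $k2^{k-1}$ types, so some block contains neither the first nor the last vertex of any type.

Let $a\ne b$ lie in this block, and let $a^-$ and $a^+$ be the first and last vertices of the type of $a$. Then $a^-<b<a^+$ and $b\not\equiv a\pmod k$, so
\[
a^-\to b\to a^+\to a^-
\]
is a directed triangle. Its first two arcs are reversed exactly when $x_a\cdot x_b=1$, and the third exactly when $x_a\cdot x_a=1$. Reversing all or none of them leaves a directed triangle, so $x_a\cdot x_b\ne x_a\cdot x_a$. The $k$ vectors of the block therefore contradict Lemma~\ref{odd}.

\paragraph{Step 2: saving an inversion.}
Let $Y_1,\dots,Y_k$ be the \emph{complements} in $V(T_k)$ of the residue classes. Let $X_1,\dots,X_p$ be a decycling family of $R$, where $p=\inv(R)\ge1$. In $T_k\Ra R$, invert the $k+p-1$ sets
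\[
Y_1\cup X_1,\ \dots,\ Y_k\cup X_1,\quad X_2,\ \dots,\ X_p .
\]
An arc of $T_k$ is reversed $k-1$ times if its ends are congruent, and $k-2$ times otherwise. Since $k$ is odd, all arcs of $T_k$ end up pointing from the larger vertex to the smaller. In $R$, inverting $X_1$ an odd number of times is the same as inverting it once, so $R$ becomes acyclic. An arc from $T_k$ to $R$ is reversed $k-1$ or $0$ times, so it keeps its direction. Hence the result is acyclic. \qed

\medskip
Two ingredients are borrowed. Finding equal vectors by pigeonhole comes from~\cite{AHH}. Merging $X_1$ into an odd number of sets that cover each vertex an even number of times comes from~\cite{APSSW,AHH}.

\section{Proof of Theorem~\ref{B}}\label{sec:B}

We refine the counting argument of Belkhechine, Bouaziz, Boudabbous and Pouzet~\cite{BBBP}. As in~\cite{APSSW,AHH}, the point is that the effect of the inversions depends only on the \emph{Gram matrix} $(x_a\cdot x_b)_{a,b}$.

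\begin{proposition}\label{count}
For integers $0\le r\le n$, the proportion of tournaments $T$ on $\{1,\dots,n\}$ with $\inv(T)\le n-r$ is at most $n!\,2^{\,n-\binom r2}$.
\end{proposition}

\begin{proof}
Put $k=n-r$, and let $g(m)$ be the number of Gram matrices of lists $x_1,\dots,x_m\in\F^k$. These matrices are symmetric, so $g(k)\le2^{\binom{k+1}2}$.

If $m>k$, then $\sum_{a\in S}x_a=0$ for some nonempty $S\subseteq\{1,\dots,k+1\}$. Delete $x_{\max S}$ from the list. It is the sum of the other vectors indexed by $S$, so by bilinearity $S$ and the Gram matrix of the shorter list determine the Gram matrix of the whole list. Thus
\begin{equation}\label{rec}
g(m)\le 2^{k+1}g(m-1)\qquad(m>k),
\end{equation}
and so
\[
\log g(n)\le\binom{k+1}2+(k+1)r=\binom n2+n-\binom r2 .
\]
A tournament with $\inv(T)\le k$ is obtained from one of the $n!$ transitive tournaments by reversing arcs according to one of these $g(n)$ matrices. Dividing $n!\,g(n)$ by $2^{\binom n2}$ gives the result.
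\end{proof}

\paragraph{Lower bound.}
For large $n$ take $r=\lceil\sqrt{2n\log n}\,\rceil$. Then $\binom r2\ge n\log n-r/2$, so by Stirling's formula the proportion in Proposition~\ref{count} is at most
\[
2^{\,n+r/2}\,\frac{n!}{n^n}=\Bigl(\frac2e+o(1)\Bigr)^n .
\]
Thus all but an exponentially small proportion of tournaments satisfy
$\inv(T)\ge n-r+1>n-\sqrt{2n\log n}$.

\paragraph{Upper bound (as in~\cite{AHH}).}
Every oriented graph extends to a tournament, and inversion numbers are integers. So it suffices to show that $\inv(T)\le n-\log(n+1)$ for every tournament $T$ of order $n$. We use induction, the case $n=0$ being trivial.

Choose a vertex $u$ of out-degree $d\ge(n-1)/2$. While $u$ has an in-neighbour $v$, invert the set consisting of $v$ and its current in-neighbours. This changes no arc at $u$ and makes $v$ a source, which we discard. After $n-1-d$ steps $u$ is a source too, and we apply induction to the other $d$ remaining vertices. The number of inversions used is at most
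\[
(n-1-d)+d-\log(d+1)=n-\log(2d+2)\le n-\log(n+1).
\]
This completes the proof of Theorem~\ref{B}. \qed

\section{Supplement: counterexamples of quadratic size}\label{sec:small}

Step~2 of Section~\ref{sec:A} works for any number of blocks. The next proposition therefore shows that Theorem~\ref{A} holds with a tournament on $12k^2$ vertices. In place of the pigeonhole argument on types, we adapt a linear independence argument of Pouzet, Si Kaddour and Thatte~\cite{PST}.

\begin{proposition}
For every $k\ge2$ we have $\inv(P(k,12k))=k$.
\end{proposition}

\begin{proof}
The residue classes give the upper bound. Suppose that vectors $x_a\in\F^{k-1}$ describe a decycling family, and write $a\prec b$ if $a\to b$ in the resulting transitive tournament. Form $y_a\in\F^{2k-1}$ by appending to $x_a$ the unit vector of $\F^k$ indexed by the residue of $a$. For $a\ne b$, we then have $y_a\cdot y_b=1$ exactly when the orders $<$ and $\prec$ disagree on $\{a,b\}$.

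Call a vertex $m$ with $1<m<12k^2$ a \emph{peak} if $m-1\prec m$ and $m+1\prec m$. For a peak $m$ put $z_m=y_{m-1}+y_{m+1}$, so that $y_m\cdot z_m=1$. If $p$ is a peak with $m\prec p$, then $p\notin\{m-1,m,m+1\}$. In each of the two orders, $p$ lies on the same side of $m-1$ as of $m+1$, so $y_p\cdot z_m=0$. With the peaks ordered by $\prec$, the matrix $(y_p\cdot z_m)$ is therefore triangular with ones on the diagonal. Hence the vectors $y_p$ of the peaks are independent, and there are at most $2k-1$ peaks.

Split the $12k$ blocks into $2k$ intervals of six blocks each. One of these intervals contains no peak. Read from left to right, it first decreases and then increases in the order $\prec$, where either part may be empty. So its first three blocks or its last three blocks form a monotone sequence. Thus there is $c\in\F$ such that, for distinct $a,b$ in these three blocks,
\[
x_a\cdot x_b=\begin{cases}c+1&\text{if }a\equiv b\pmod k,\\ c&\text{otherwise.}\end{cases}
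\]
Let $u_i,v_i,w_i\in\F^{k-1}$ be the vectors of the $i$th vertices of the three blocks. For $i,j<k$, the product $(u_i+u_k)\cdot v_j$ is $1$ exactly when $i=j$, so $v_1,\dots,v_{k-1}$ is a basis. For each $i\le k$, the vectors $u_i$ and $w_i$ have the same products with this basis, so $u_i=w_i$. Consequently $u_i\cdot u_i=u_i\cdot w_i=c+1$, whereas $u_i\cdot u_j=c$ for $i\ne j$. This contradicts Lemma~\ref{odd}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ai}
J.~Ai, Triangular cutoff threshold for the inversion walk on tournaments and the state space of restricted inversions, arXiv:2603.01368 (2026).

\bibitem{APSSW}
N.~Alon, E.~Powierski, M.~Savery, A.~Scott and E.~Wilmer, Invertibility of digraphs and tournaments, \emph{SIAM J. Discrete Math.} 38 (2024), 327--347.

\bibitem{AHH}
G.~Aubian, F.~Havet, F.~H\"orsch, F.~Klingelhoefer, N.~Nisse, C.~Rambaud and Q.~Vermande, Problems, proofs, and disproofs on the inversion number, \emph{Electron. J. Combin.} 32(1) (2025), P1.42; arXiv:2212.09188 (2022).

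\bibitem{BSH}
J.~Bang-Jensen, J.~Costa Ferreira da Silva and F.~Havet, On the inversion number of oriented graphs, \emph{Discrete Math. Theor. Comput. Sci.} 23(2) (2022), \#8.

\bibitem{BC}
N.~Behague and J.~Cromwell, On the failure of additivity of inversion numbers for dijoins, arXiv:2610.13798 (2026).

\bibitem{BG}
N.~Behague and P.~Gaudart-Wifling, A case of the dijoin conjecture on inverting oriented graphs, arXiv:2509.10232 (2025).

\bibitem{BJMO}
N.~Behague, T.~Johnston, N.~Morrison and S.~Ogden, A note on inverting the dijoin of oriented graphs, \emph{Electron. J. Combin.} 32(1) (2025), P1.44.

\bibitem{BBBP}
H.~Belkhechine, M.~Bouaziz, I.~Boudabbous and M.~Pouzet, Inversion dans les tournois, \emph{C. R. Math. Acad. Sci. Paris} 348 (2010), 703--707.

\bibitem{PST}
M.~Pouzet, H.~Si Kaddour and B.~D.~Thatte, On the Boolean dimension of a graph and other related parameters, \emph{Discrete Math. Theor. Comput. Sci.} 23(2) (2022), \#5.

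\bibitem{WYL}
H.~Wang, Y.~Yang and M.~Lu, The inversion number of dijoins and blow-up digraphs, arXiv:2404.14937 (2024).

\bibitem{W}
K.~Williams, Inverting dependently random tournaments, arXiv:2610.30185 (2026).

\end{thebibliography}
\end{document}
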